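\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Lie{Lie}

\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand\g{\mathfrak g}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\wPhi{\widetilde\Phi}
\newcommand\Gad{G^{\mathrm{ad}}}

\title{The Diophantine problem in locally isotropic \\ reductive groups and in groups of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a commutative ring $K$ is e-interpretable in $G(K)$ for every simple reductive group scheme $G$ of local isotropic rank at least $2$. If $G$ is adjoint, then $K$ and $G(K)$ are even bi-interpretable by Diophantine formulae. We also settle the isotropic groups of rank one: the ring is always e-interpretable if the relative root system is $\mathsf{BC}_1$, and there are counterexamples for every Tits index with relative root system $\mathsf A_1$.
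\end{abstract}

\section{Introduction}

A first order formula is \textit{Diophantine} if it is an existentially quantified finite conjunction of atomic formulae. In a group or a ring such a formula says that a finite system of equations is solvable. We always allow parameters. A structure $\mathcal M$ is \textit{e-interpretable} in a structure $\mathcal N$ if there are a Diophantine set $D \subseteq \mathcal N^m$ and a surjection $\pi \colon D \to \mathcal M$ such that the preimages of the equality and of the graphs of all operations are Diophantine. Such interpretations can be composed, and they translate systems of equations over $\mathcal M$ into systems over $\mathcal N$. The \textit{Diophantine problem} of a structure asks to decide whether a given finite system of equations has a solution.

Throughout, $K$ is a commutative unital ring and $G$ is a reductive group scheme whose geometric fibers have irreducible root systems. The group $G(K)$ is always e-interpretable in $K$. The converse was proved by Bunina, Myasnikov, and Plotkin \cite{bmp} for Chevalley groups of rank at least $2$. Voronetsky \cite[theorem 5]{dioph-iso} extended it to groups having, over $K$ itself, an isotropic pinning with relative root system $\Phi$ of rank at least $2$, and to all their subgroups containing the elementary one. His additional assumption on Weyl elements is now known to be automatic \cite{weyl}. The case where pinnings exist only Zariski locally was left open in \cite{dioph-iso}. First order bi-interpretability with the ring is known for adjoint Chevalley groups of rank at least $2$, over domains \cite{segal-tent} and over rings where $2$ and $3$ are invertible as required by the type \cite{bun-gvo}.

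We prove the following. No primes are assumed to be invertible.
\begin{itemize}
\item If the local isotropic rank of $G$ is at least $2$, then $K$ is e-interpretable in every subgroup of $G(K)$ containing the elementary one. For adjoint $G$ the ring and the group $G(K)$ are bi-interpretable by Diophantine formulae, so they define the same Diophantine subsets of $G(K)^k$ (theorem \ref{main}).
\item The ring is also e-interpretable if $G$ has a pinning with $\Phi = \mathsf{BC}_1$ (theorem \ref{bc1}).
\item For every group over a field $k$ with $\Phi = \mathsf A_1$ there is a $k$-algebra $K$ that is not e-interpretable in $G(K)$ (theorem \ref{a1}).
\end{itemize}
Thus the bound on the local isotropic rank is optimal, and for groups with a pinning the exact condition on the Tits index is $\Phi \neq \mathsf A_1$. Over a Krull domain it is enough to impose this condition on the generic fiber (theorem \ref{krull}). In all positive cases the Diophantine problems of $K$ and $G(K)$ are equivalent (theorem \ref{problem}). One natural case is not decided here: $K$ is not a Krull domain, $G$ has no pinning over $K$, and some of its local relative root systems are $\mathsf{BC}_1$ while the others have larger rank.

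For example, theorem \ref{main} applies to the automorphism group of any finitely generated projective module of rank at least $3$, even an indecomposable one. By theorem \ref{bc1} and \cite{denef} the Diophantine problem of the quasi-split rank one group $\mathrm{SU}_3(\mathbb F_q[t])$ is undecidable. In contrast, it is decidable for the virtually free group $\mathrm{SL}_2(\mathbb Z)$ \cite{dah-gui}.

Several ideas are borrowed. Root subgroups are described by centralizers and normalizers as in \cite{bmp, dioph-iso}, though our proofs are different and cover rank one. The ring is recovered as a ring of scalars of a bilinear map, as in \cite{gmo, dioph-iso}. The coordinates of a group element are read from its action on root elements, as in \cite{bun-gvo, segal-tent}, and we combine this with the localization method of \cite{pet-sta, loc-iso}. The counterexample uses endomorphisms similar to Reiner's automorphisms of $\mathrm{GL}_2(k[t])$ \cite{reiner}. The main new steps are the gluing of interpretations coming from unrelated local pinnings and the treatment of rank one.

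\section{Isotropic reductive groups}

An isotropic Tits index \cite{tits, index-loc} determines a reduced irreducible root system $\wPhi$, a non-empty irreducible root system $\Phi$, and a linear map $u$ with $u(\wPhi) \cup \{0\} = \Phi \cup \{0\}$. The list of indices is reproduced in \cite[\S 2]{dioph-iso}. We denote the absolute roots, i.e.\ the elements of $\wPhi$, by Latin letters and say that $a$ \textit{lies over} $u(a)$. A root is \textit{long} if it has the maximal length, and $\alpha \in \Phi$ is \textit{ultrashort} if $2\alpha \in \Phi$. Let $W_0$ be the Weyl group of $\wPhi \cap u^{-1}(0)$. We need the following standard facts \cite{borel-tits, tits}.

\begin{itemize}
\item[(T1)] The map $u$ is the averaging over a group of automorphisms of $\wPhi$. Hence if $a_0$ lies over $\alpha$, $b$ lies over $\beta$, and $(\alpha, \beta) \neq 0$, then there is $a$ over $\alpha$ such that $|a| = |a_0|$ and $(a, b)$ has the sign of $(\alpha, \beta)$.

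\item[(T2)] The reflection in $\delta \in \Phi$ is induced by an element of the Weyl group of $\wPhi \cap u^{-1}(\mathbb R \delta)$. If $\alpha$ is long, then the long absolute roots over $\alpha$ form a single non-empty $W_0$-orbit. Indeed, we may assume that $\alpha$ is the highest root, and then the only $W_0$-dominant long root over $\alpha$ is the highest absolute root.

\item[(T3)] If $\wPhi = \mathsf G_2$, then $u$ is bijective. If $\wPhi$ is not simply laced and $\beta \in \Phi$ is ultrashort, then the index is $\mathsf C_{n,r}^{(d)}$ with $d \geq 2$ or $\mathsf F_{4,1}^{21}$. In suitable coordinates the roots over $\beta$ and over $2\beta$ are, respectively,
\begin{align*}
&\eps_i \pm \eps_k \quad\text{and}\quad \eps_i + \eps_j \quad (i, j \leq d,\ k > rd) && \text{for } \mathsf C_{n,r}^{(d)}, \\
&\tfrac12(\eps_1 \pm \eps_2 \pm \eps_3 \pm \eps_4) \quad\text{and}\quad \eps_1,\ \eps_1 \pm \eps_j \quad (j \geq 2) && \text{for } \mathsf F_{4,1}^{21}.
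\end{align*}
So the roots over $\beta$ are short and form one $W_0$-orbit, and for each of them there is another one such that their sum is a short root.
\end{itemize}

An \textit{isotropic pinning} of $G$ over a ring $R$ is a split torus $S \leq \Gad_R$ with the character group $\mathbb Z \Phi$ such that fppf locally $\Gad$ splits with a maximal torus $\widetilde T \geq S$, and the restriction of roots is the map $u$ of an isotropic Tits index. The structures considered in \cite{dioph-iso} give such pinnings \cite[theorem 1]{weyl}. Over a local ring a maximal split torus of $\Gad$, if non-trivial, is a pinning \cite[XXVI]{sga3}, \cite{index-loc}. The \textit{local isotropic rank} of $G$ is the minimum of the ranks of these tori over all localizations at prime ideals.

A pinning gives a grading $\g = \g_0 \oplus \bigoplus_\alpha \g_\alpha$ of the Lie algebra by projective modules, the centralizer $L$ of $S$, and the root subgroups $U_\alpha$, which are the same for $G$ and $\Gad$. The quotient $U_\alpha / U_{2\alpha}$ is the vector group associated with $\g_\alpha$, where $U_{2\alpha} = 1$ if $2\alpha \notin \Phi$. If $\alpha$ is not ultrashort, we write $t_\alpha \colon \g_\alpha \to U_\alpha$ for the canonical isomorphism. For non-collinear $\alpha$ and $\beta$ the commutator of elements of $U_\alpha$ and $U_\beta$ is a product of elements of $U_{i\alpha + j\beta}$ with $i, j \geq 1$, and its component in $\g_{\alpha+\beta}$ is given by the Lie bracket. See \cite[\S 2]{loc-iso} for details. In the split case the Chevalley basis satisfies
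\begin{equation} \label{const}
[x_a, x_b] = \pm x_{a+b} \quad \text{if } (a, b) < 0 \text{ and } a + b \neq 0,
\end{equation}
unless $\wPhi = \mathsf G_2$ and both roots are short.

A \textit{generating set} of $U_\alpha$ is a finite set $\Sigma_\alpha \subseteq U_\alpha(R)$ whose image generates the module $\g_\alpha$. A \textit{curve} is an element $f \in U_\alpha(R[\xi])$ with $f(0) = 1$. For every $x \in \g_\alpha$ there is a curve with the image $\xi x$, because $U_\alpha \to U_\alpha / U_{2\alpha}$ has a scheme section.

If $\alpha$ is long, then $\deg \beta = \langle \beta, \alpha^\vee \rangle$ defines a grading $\g = \bigoplus_{j=-2}^2 \g^{(j)}$ with $\g^{(\pm 2)} = \g_{\pm\alpha}$. We denote the corresponding parabolic subgroup by $P_\alpha = L_\alpha \ltimes V_\alpha$. The group $U_\alpha$ is central in $V_\alpha$, and $V_\alpha / U_\alpha$ is the vector group associated with $\g^{(1)}$. The module $\g^{(1)}$ is non-zero if $\Phi \neq \mathsf A_1$.

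Now suppose that the local isotropic rank of $G$ over $K$ is at least $2$. Then $G$ is defined over a finitely generated subring $A \subseteq K$, and we may assume that there are $s_1, \ldots, s_r \in A$ generating the unit ideal and pinnings of rank at least $2$ over all $A_{s_i}$. Fix $s = s_i$, and choose $\kappa$ such that $\Ann(s^\kappa) = \Ann(s^{\kappa+1})$ in $A$. For every flat $A$-algebra $B$ the ideal $s^\kappa B$ embeds into $B_s$. So the normal subgroup
\[
\Gamma(B) = \mathrm{Ker}\bigl( G(B) \to G(B / s^\kappa B) \bigr)
\]
embeds into $G(B_s)$, and we identify it with its image. For every curve $f$ and all large $\nu$ we have $f(s^\nu \xi) \in \Gamma(A[\xi])$. To see this, clear the denominators in the values of $f$ on generators of the augmentation ideal of $A[G]$.

For a subgroup $H \leq G(K)$ let $\Lambda(B) \leq \Gamma(B)$ consist of the elements that are mapped into $H$ by all $A$-algebra homomorphisms $B \to K$. We call $H$ \textit{large} if the above data can be chosen in such a way that for each $s = s_i$
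\begin{equation} \label{large}
f(s^\nu \xi) \in \Lambda(A[\xi]) \quad \text{for every curve } f \text{ and all sufficiently large } \nu.
\end{equation}
The group $G(K)$ is large. If there is a pinning over $K$, we can take $r = 1$ and $s_1 = 1$, so every subgroup containing $\mathrm E_G(K) = \langle U_\alpha(K) \mid \alpha \in \Phi \rangle$ is large. In general the elementary subgroup of \cite{loc-iso} is constructed from the same lifted root elements, so it is large as well. Our proofs use only (\ref{large}).

\section{Technical lemmas}

In this section and the next one $G$ is adjoint and has a pinning over $R$. A bilinear map is \textit{non-degenerate} if it has zero left and right kernels after every base change.

\begin{lemma} \label{bracket}
Let $\alpha, \beta, \gamma \in \Phi$.
\begin{enumerate}
\item The bracket $\g_\alpha \times \g_\beta \to \g_{\alpha+\beta}$ is non-degenerate if $\alpha = \beta$ is ultrashort. The same holds if $\alpha$ and $\beta$ are non-collinear and $(\alpha, \beta) < 0$, unless $\wPhi = \mathsf G_2$ and both roots are short.
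\item If $\alpha$ and $\gamma$ are non-collinear, $(\alpha, \gamma) > 0$, and either $\alpha$ is long or $\gamma$ is ultrashort, then $[\g_\alpha, \g_{\gamma - \alpha}] = \g_\gamma$.
\item Let $\Phi$ be $\mathsf C_\ell$ or $\mathsf{BC}_\ell$ with $\ell \geq 2$. For $y \in \g_{\e_1 - \e_2}$ let $q(y) \colon \g_{2\e_2} \to \g_{2\e_1}$ be the component of $\Ad t_{\e_1 - \e_2}(y)$. Then the elements $q(y) x$ span $\g_{2\e_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
All modules are finitely generated projective. Since $q$ is quadratic, the span in (3) commutes with base change. So we may assume that $R$ is an algebraically closed field.

(1) The kernels are $\widetilde T$-stable, so it suffices to find for each root vector a partner with a non-zero bracket. For non-collinear roots use (T1) and (\ref{const}). Let $\beta$ be ultrashort and let $b$ lie over $\beta$. If $\wPhi$ is simply laced, take $a$ over $2\beta$ with $(a, b) > 0$, so that $a - b$ is a partner of $b$. Otherwise use (T3).

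(2) Let $c$ lie over $\gamma$. By (T1)--(T3) there is $a$ over $\alpha$ with $(a, c) > 0$ and $|a| \geq |c|$, and $a$ can be taken long if $\alpha$ is long. Then $c - a$ is a root, $(a, c - a) < 0$, and (\ref{const}) applies.

(3) Let $\delta = \e_1 - \e_2$. The Levi subgroup generated by $L$ and $U_{\pm\delta}$ has the dense cell $U_\delta L U_{-\delta}$, and $L U_{-\delta}$ stabilizes $\g_{2\e_2}$. Hence the span of $\Ad(U_\delta) \g_{2\e_2}$ is stable under this Levi subgroup. By (T2) it contains $\g_{2\e_1}$.
\end{proof}

The next two lemmas concern linear conditions on an endomorphism $\varphi$ of some root spaces. By descent it suffices to prove them for split $G$. The conditions are stable under $L$ and homogeneous with respect to the grading by $\mathbb Z \wPhi$, so every homogeneous component $\varphi_\mu$ of a solution is a solution. We use the following observation.
\begin{itemize}
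\item[($*$)] Suppose that an integer $m$ satisfies $m \varphi_\mu = 0$ for all $\mu \neq 0$ and all solutions $\varphi$ over all $R$-algebras. Then $m\varphi$ is diagonal in the Chevalley basis and its diagonal is $W_0$-invariant.
\end{itemize}
Indeed, conjugate $m\varphi$ by a root element $t_c(\xi)$ of $L$. The result is $m$ times a solution, so it is equal to its component of degree $0$, which is $m\varphi$. Hence $m\varphi$ commutes with all root subgroups of $L$, and therefore with representatives of $W_0$.

\begin{lemma} \label{scalar}
Let $\alpha$ be long and let $\beta$ be a non-collinear root with $(\alpha, \beta) < 0$. Suppose that $\varphi$ acts linearly on each of $\g_\alpha$, $\g_\beta$, $\g_{\alpha+\beta}$ and
\[
[\varphi x, y] = [x, \varphi y] = \varphi [x, y] \quad \text{for } x \in \g_\alpha,\ y \in \g_\beta.
\]
Then $\varphi$ is the multiplication by an element of $R$.
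\end{lemma}
\begin{proof}
By lemma \ref{bracket} a solution vanishing on $\g_\beta$ is zero. Let $\mu \neq 0$ and suppose that $\varphi_\mu x_b = \lambda x_{b+\mu} \neq 0$ for some $b$ over $\beta$. Choose a long $a$ over $\alpha$ with $(a, b + \mu) < 0$. Then $[x_a, \varphi_\mu x_b] \neq 0$, so the equations force $a + b$ and $a + \mu$ to be roots. As $a$ is long, $\langle b, a^\vee \rangle = -1 = \langle b + \mu, a^\vee \rangle$. Thus $(a, \mu) = 0$ and $|a + \mu| > |a|$, a contradiction.

By ($*$) and (T2) the map $\varphi$ is diagonal and acts by a single scalar on all long root vectors over $\alpha$. Every $b$ over $\beta$ has a long partner $a$ as above, so $\varphi$ acts on $\g_\beta$ by the same scalar.
\end{proof}

Now let $\Phi = \mathsf{BC}_1 = \{\pm\beta, \pm\alpha\}$ with $\alpha = 2\beta$, and let $M = \g_\beta$. For $\tau = \sum x_i \otimes y_i \in M \otimes M$ and $\varphi \in \End(M)$ put
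\[
[\tau] = \sum [x_i, y_i], \qquad [\varphi\tau] = \sum [\varphi x_i, y_i].
\]
For the split group over $\mathbb Z$ the kernel of $\tau \mapsto [\tau]$ is a direct summand. It is stable under the automorphisms of $G$ commuting with $S$, because they form a flat group scheme. So for every $G$ it descends to a direct summand $N \leq M \otimes M$ with $[N] = 0$. We call the indices $\mathsf C_{n,1}^{(2)}$ and $\mathsf F_{4,1}^{21}$ \textit{singular}.

\begin{lemma} \label{scalar-bc1}
If $[\varphi N] = 0$, then $m\varphi$ is a scalar, where $m = 2$ for the singular indices and $m = 1$ for the others.
\end{lemma}
\begin{proof}
Since $x \otimes y + y \otimes x \in N$, we have $[\varphi x, y] = [x, \varphi y]$. Also $x_b \otimes x_{b'} \in N$ if $b + b'$ is not a root. Let $\mu \neq 0$ and $\varphi_\mu x_b = \lambda x_{b+\mu}$. It follows that for every $b'$ over $\beta$
\begin{equation} \label{vanish}
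\lambda [x_{b+\mu}, x_{b'}] = 0 \quad \text{unless } b + b' \text{ and } b' + \mu \text{ are roots.}
\end{equation}
Take a long $a$ over $\alpha$ with $(a, b + \mu) > 0$ and let $b' = a - b - \mu$. All roots over $\beta$ have the same length. If $b + b'$ is a root, then $|b + b'| \leq |a|$ gives $(\mu, b') \geq 0$, so $b' + \mu$ is too long to be a root over $\beta$. Hence $\lambda [x_{b+\mu}, x_{b'}] = 0$. This means that $\lambda = 0$ if $\wPhi$ is simply laced and $2\lambda = 0$ otherwise.

For $\mathsf C_{n,1}^{(d)}$ with $d \geq 3$ write $b + \mu = \eps_i + v$ and $b = \eps_l + v'$, where $v, v' \in \{\pm\eps_k \mid k > d\}$. Take $b' = \eps_j - v$ with $j \leq d$ different from $i$ and $l$. If $b + b'$ is a root, then $v = v'$, $\mu = \eps_i - \eps_l$, and $b' + \mu$ is not a root. So (\ref{const}) and (\ref{vanish}) give $\lambda = 0$.

Thus ($*$) applies. If $\wPhi$ is not simply laced, we are done by (T3). Otherwise let $\varphi x_b = \lambda_b x_b$. If $b + b' = b_1 + b'_1$ is a root, then $x_b \otimes x_{b'} \pm x_{b_1} \otimes x_{b'_1} \in N$ for a suitable sign, so $\lambda_b = \lambda_{b_1}$. Hence $\lambda_b$ is a $W_0$-invariant function of the root $b + b'$ over $\alpha$, and it is constant by (T2).
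\end{proof}

For an $R$-algebra $C$ and $\tau \in C$ let $U_\alpha(\tau)$ be the kernel of the reduction map $U_\alpha(C) \to U_\alpha(C / \tau C)$, and let $E(\tau)$ be the group generated by all $U_\alpha(\tau)$. The first claim below is a version of the conjugation calculus from \cite{pet-sta}.

\begin{lemma} \label{conj}
Suppose that the rank of $\Phi$ is at least $2$.
\begin{enumerate}
\item If $h \in U_\beta(C)$, then $\up h {E(\tau^6)} \leq E(\tau)$.
\item Choose generating sets $\Sigma_\delta$ for the ultrashort roots $\delta$. Then $E(\tau)$ lies in the group generated by the subgroups $U_\gamma(\tau)$ with non-ultrashort $\gamma$ and their conjugates by the elements of all $\Sigma_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_\alpha$ be generated by $U_\gamma(\tau)$ for $\gamma \notin \mathbb R \alpha$. We first show that $U_\alpha(\tau^3) \leq E_\alpha$ if $\alpha$ is not ultrashort. If there is a long $\gamma \notin \mathbb R\alpha$ with $(\gamma, \alpha) > 0$, then for all $c \in C$ the commutator $[t_\gamma(c\tau x), t_{\alpha-\gamma}(\tau y)]$ shows that $t_\alpha(c\tau^2 [x, y]) \in E_\alpha$, and lemma \ref{bracket}(2) applies. Otherwise $\Phi$ is $\mathsf C_\ell$ or $\mathsf{BC}_\ell$ and we may assume that $\alpha = 2\e_1$. The commutator $[t_{\e_1-\e_2}(\tau y), t_{2\e_2}(c\tau x)]$ shows that $t_\alpha(c\tau^3 q(y) x) \in E_\alpha$, and lemma \ref{bracket}(3) applies.

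Now let $\alpha = \e_1$ be ultrashort, and let $p \in U_{-\e_2}(C)$ have the image $y$ in $\g_{-\e_2} \otimes C$. The commutator $[p, t_{\e_1+\e_2}(x)]$ is the product of an element of $U_{\e_1-\e_2}$ and an element of $U_\alpha$ with the image $[y, x]$. These brackets span $\g_\alpha$ by lemma \ref{bracket}(2). Taking $p \in \Sigma_{-\e_2}$ and $x$ divisible by $\tau$ we get (2). Taking both arguments trivial modulo $\tau^3$ we get $U_\alpha(\tau^6) \leq E_\alpha\, U_{2\alpha}(\tau^3) = E_\alpha$.

If $\alpha$ is not a negative multiple of $\beta$, then $\up h {U_\alpha(\tau)} \leq E(\tau)$ by the commutator formula. In the remaining case $\up h {U_\alpha(\tau^6)} \leq \up h {E_\alpha} \leq E(\tau)$. This proves (1).
\end{proof}

\section{Normalizers and centralizers}

We assume that $\Phi \neq \mathsf A_1$ and fix arbitrary generating sets $\Sigma_\beta$ for all $\beta \in \Phi$. In rank at least $2$ the two theorems below are close to \cite[theorems 1--3]{dioph-iso}.

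\begin{lemma} \label{fiber}
Let $P \subseteq Q$ be finitely presented closed subschemes of $G$, where $P$ is a smooth subgroup and $PQ \subseteq Q$. If in every geometric fiber $P$ and $Q$ have the same points and the same tangent space at $1$, then $P = Q$.
\end{lemma}
\begin{proof}
In each geometric fiber the tangent spaces agree at all points by translation. Since $P$ is smooth, the fibers of $P$ and $Q$ coincide. As $P$ is flat, its ideal in $Q$ has zero fibers. This ideal is finitely generated, so it vanishes by Nakayama's lemma.
\end{proof}

\begin{theorem} \label{norm}
For every long root $\alpha$ there are equalities of schemes
\begin{align*}
P_\alpha &= \{ g \in G \mid \up g {\Sigma_\alpha} \subseteq U_\alpha \}, \\
V_\alpha &= \{ g \in P_\alpha \mid [g, \Sigma_\beta] \subseteq U_\alpha \text{ for all } \beta \text{ with } \deg \beta = 1 \}.
\end{align*}
\end{theorem}
\begin{proof}
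Let $Q$ be the first right hand side. By lemma \ref{fiber} we may work over an algebraically closed field. Take a point $g = p w p'$ of $Q$, where $p, p' \in P_\alpha$ and $w$ normalizes $\widetilde T$. The set $\up{p'}{\Sigma_\alpha}$ is still a generating set, so every root $a$ over $\alpha$ occurs in one of its elements with a non-zero coefficient. Since $w$ conjugates this set into $U_\alpha$, it permutes the roots over $\alpha$. So $w$ fixes their barycenter $\alpha$, whence $w \in L_\alpha$ and $g \in P_\alpha$.

A vector $y = \sum y_j$ with $y_j \in \g^{(j)}$ is tangent to $Q$ only if $\Ad(t_\alpha(x)) y - y \in \g_\alpha$ for all $t_\alpha(x) \in \Sigma_\alpha$. The components of degree $0$ and $1$ show that $y_{-2}$ and $y_{-1}$ centralize $\g_\alpha$. This centralizer is $\widetilde T$-stable. For each absolute root $b$ of negative degree there is a long $a$ over $\alpha$ with $(a, b) < 0$. Then $[x_a, x_b]$ is $\pm x_{a+b}$ or, up to sign, the coroot of $a$. The coroot is non-zero in $\Lie \widetilde T$, because $G$ is adjoint and $\langle c, a^\vee \rangle = 1$ for some root $c$. Hence $y_{-2} = y_{-1} = 0$ and $Q = P_\alpha$.

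The second equality means that $L_\alpha$ acts faithfully on $\g^{(1)}$. Again we may work over an algebraically closed field. Let $\Psi \subseteq \wPhi$ be the set of roots of degree $1$. By (T1) every root of degree $2$ is a sum of two elements of $\Psi$. A root of degree $0$ is either a difference of two elements of $\Psi$ or is orthogonal to $\Psi$, and the latter is impossible since $\wPhi$ is irreducible. So $\Psi$ generates the root lattice and $\widetilde T$ acts faithfully. If $c$ has degree $0$ and $b$ is the beginning of a non-trivial $c$-string in $\Psi$, then $[x_c, x_b] = \pm x_{b+c}$. Thus the kernel of the action has zero Lie algebra. It is then an \'etale normal subgroup of the connected group $L_\alpha$, so it is central, lies in $\widetilde T$, and is trivial.
\end{proof}

\begin{theorem} \label{cent}
If $\alpha$ is long, then $U_\alpha$ is the scheme centralizer of $\bigcup_{(\beta, \alpha) \geq 0} \Sigma_\beta$. The scheme centralizer of the union of all $\Sigma_\beta$ is trivial. The subgroups $V_\alpha$ for long $\alpha$ and $U_\beta$ for non-ultrashort $\beta$ are defined, over all $R$-algebras at once, by finite systems of group equations with parameters from this union.
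\end{theorem}
\begin{proof}
Clearly $U_\alpha$ centralizes the given set. By theorem \ref{norm} every point of the centralizer lies in $V_\alpha$. Let $y = \sum y_\beta$ be its image in $\g^{(1)}$. We have $[\g_{\alpha-\beta}, y_\beta] = 0$ for all $\beta$ of degree $1$. By lemma \ref{bracket}(1) this gives $y_\beta = 0$ if $\beta$ is long or $\beta = \alpha / 2$.

For the remaining $\beta$ the vector $\delta = \alpha - 2\beta$ is a non-ultrashort root with $(\delta, \alpha) = 0$ and $(\delta, \beta) < 0$. The element $y$ is fixed by $\Sigma_\delta$. Among the vectors $\beta - j\delta$ with $j \geq 1$ only $\beta - \delta$ can be a root, and then it is long. So the component at $\beta + \delta$ gives $[\g_\delta, y_\beta] = 0$. If $\wPhi \neq \mathsf G_2$, then $y_\beta = 0$ by lemma \ref{bracket}(1). If $\wPhi = \mathsf G_2$, then our two relations read $3 y_\beta = 2 y_\beta = 0$. This proves the first claim. The second one follows, since $U_\alpha \cap U_{-\alpha} = 1$.

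Substituting the equations for $U_\alpha$ into theorem \ref{norm} we get equations for $P_\alpha$ and $V_\alpha$. It remains to consider a root $\beta$ that is neither long nor ultrashort. Intersect all $V_\alpha$ with $(\alpha, \beta) > 0$ and all $P_\alpha$ with $(\alpha, \beta) = 0$, where $\alpha$ is long. All these subgroups are defined by cocharacters of $S$. So the intersection is the product of the groups $U_\gamma$ such that $(\gamma, \alpha)$ and $(\beta, \alpha)$ have the same sign for all long $\alpha$.

We show that $\gamma = \beta$. The numbers $\langle \beta, \alpha^\vee \rangle$ and $\langle \gamma, \alpha^\vee \rangle$ lie in $\{0, \pm 1\}$ unless $\gamma = \pm\alpha$, and the long roots span $\mathbb R \Phi$. So we are done if $\gamma$ is not long. If $\gamma$ is long, then $\gamma - \beta$ is orthogonal to all long roots except $\pm\gamma$. Then $\gamma$ is not in the span of these roots, so they span $\gamma^\perp$ and $\beta = \gamma / 2$. This case was excluded.
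\end{proof}

\section{Local interpretations}

In this section $G$ is adjoint, $A \subseteq K$ is a finitely generated subring, $s \in A$, there is a pinning of rank at least $2$ over $R = A_s$, and $H \leq G(K)$ satisfies (\ref{large}). Choose all generating sets $\Sigma_\beta$ inside $\Lambda(A)$. We write ``$z \in U_\beta$'' for the system of equations from theorem \ref{cent}.

Formulae with parameters from $\Lambda(A)$ are used in two ways. If such a formula holds in $H$, then it holds in $G(K_s)$, where the results above apply. Conversely, let $B$ be a flat $A$-algebra and suppose that the formula holds in $G(B_s)$ with all variables, free and bound, taking values in $\Lambda(B)$. Then it holds in $\Lambda(B)$, and hence in $H$ after every specialization $B \to K$.

\begin{lemma} \label{chart}
There are a tuple $y = (y_1, \ldots, y_m)$ of elements of $\Lambda(A[\xi])$ and a Diophantine set $D \subseteq H^m$ with the following properties.
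\begin{enumerate}
\item Each $y_j$ has the form $t_\gamma(\xi x)$ with non-ultrashort $\gamma$. For every such $\gamma$ the vectors $x$ that occur generate $\g_\gamma$.
\item $y(a) \in D$ for all $a \in K$. Every $z \in D$ coincides in $G(K_s)^m$ with $y(\pi(z))$ for a unique $\pi(z) \in K_s$.
\item For every $f \in A[\xi_1, \ldots, \xi_k]$ there is a Diophantine relation on $D$ that implies $\pi(z) = f(\pi(z_1), \ldots, \pi(z_k))$ and holds if $z_i = y(a_i)$ and $z = y(f(a_1, \ldots, a_k))$ for some $a_i \in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof all roots are non-ultrashort. A \textit{pair} $(\alpha, \beta)$ consists of a long root $\alpha$ and a non-collinear root $\beta$ with $(\alpha, \beta) < 0$. Every root belongs to some pair. Choose finite families of generators $X_\gamma$ of the modules $\g_\gamma$. Let $Y_\gamma$ consist of $X_\gamma$ and all brackets $[x, x']$, where $x \in X_\alpha$, $x' \in X_\beta$, and $(\alpha, \beta)$ is a pair with the sum $\gamma$. Put $y = (t_\gamma(\xi x))_{\gamma,\, x \in Y_\gamma}$.

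For a pair $(\alpha, \beta)$ we write $g \equiv g'$ for the Diophantine formula saying that $g^{-1} g'$ is a product of elements of $U_{i\alpha + j\beta}$, where $i, j \geq 1$ and $i + j \geq 3$. Let $D$ consist of the tuples $(z_{\gamma, x})$ such that $z_{\gamma, x} \in U_\gamma$ and for all pairs
\begin{align*}
[z_{\alpha, x}, t_\beta(x')] &\equiv [t_\alpha(x), z_{\beta, x'}] && (x \in Y_\alpha,\ x' \in Y_\beta), \\
[z_{\alpha, x}, t_\beta(x')] &\equiv z_{\alpha+\beta, [x, x']} && (x \in X_\alpha,\ x' \in X_\beta).
\end{align*}
Addition is given by the componentwise product. The relation for multiplication is
\[
[z_{\alpha, x}, z'_{\beta, x'}] \equiv z''_{\alpha+\beta, [x, x']} \qquad (x \in X_\alpha,\ x' \in X_\beta)
\]
for one fixed pair.

Over $R[\xi, \xi']$ the tuples $y(\xi)$, $y(\xi')$, $y(\xi\xi')$ satisfy all these formulae. The values of the bound variables are root elements whose arguments depend polynomially on $(x, x')$ and vanish at $(0, 0)$. Replace all $X_\gamma$ by $s^\nu X_\gamma$ for large $\nu$. By (\ref{large}) and the additivity of $t_\gamma$, all parameters then lie in $\Lambda(A)$ and the values of all variables lie in $\Lambda(A[\xi, \xi'])$. So the formulae hold in $H$ for $y(a)$, $y(a')$, $y(aa')$ whenever $a, a' \in K$.

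Conversely, let $z \in D$ and write $z_{\gamma, x} = t_\gamma(\varphi(x))$ in $G(K_s)$. The first series of formulae gives $[\varphi(x), x'] = [x, \varphi(x')]$. By non-degeneracy $\varphi$ respects all linear relations, so it extends to an endomorphism of each $\g_\gamma \otimes K_s$. By the second series and lemma \ref{scalar}, for every pair $\varphi$ acts on the three modules corresponding to $\alpha$, $\beta$, $\alpha + \beta$ by one scalar. So the scalars of a long root and of any root not orthogonal to it agree. Since $\Phi$ is irreducible and spanned by long roots, they are all equal to a single element $\pi(z)$. The last formula implies $\pi(z'') = \pi(z) \pi(z')$ by lemma \ref{bracket}(2). Claim (3) follows by induction on $f$, with the parameters $y(c)$ for the coefficients $c \in A$.
\end{proof}

Fix a closed embedding $G \subseteq \mathbb A^d_A$.

\begin{lemma} \label{coord}
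There is a Diophantine relation $\theta \subseteq H \times D^d$ with two properties. If $\theta(h, z_1, \ldots, z_d)$ holds, then the image of $h$ in $G(K_s)$ has the coordinates $\pi(z_1), \ldots, \pi(z_d)$. If $h \in H$ has the coordinates $h_1, \ldots, h_d$, then $\theta(h, y(h_1), \ldots, y(h_d))$ holds.
\end{lemma}
\begin{proof}
Let $B = A[G]$, let $g \in G(B)$ be the generic element, and let $f$ be a curve. By \cite[theorem 1]{pet-sta}, if a reductive group has a pinning of rank at least $2$ over a ring, then the root subgroups generate a normal subgroup of its point group. Apply this to the ring $C = B_s[\xi]$. We see that $\up g {f(\xi)}$ is a product of root elements, and it is trivial at $\xi = 0$. Hence it is a product of conjugates of elements of $U_\gamma(\xi)$, $\gamma \in \Phi$, by products of root elements over $B_s$. By lemma \ref{conj}(1) there is $n \geq 1$ such that $\up g {f(\xi^n)} \in E(\xi)$. By lemma \ref{conj}(2)
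\[
\up g {f(\xi^n)} = \prod_k \up{p_k}{y_{j_k}(\xi c_k)}, \qquad c_k \in B_s[\xi],\ p_k \in \Lambda(A).
\]
Substitute $\xi = s^\nu$ for large $\nu$. Then $v = f(s^{\nu n})$ lies in $\Lambda(A)$ and the elements $\xi c_k$ become images of some $b_k \in B$. The identity
\begin{equation} \label{generic}
\up g v = \prod_k \up{p_k}{y_{j_k}(b_k)}
\end{equation}
holds in $G(B_s)$ and both its sides lie in $\Gamma(B)$, so it holds in $G(B)$.

Do this for finitely many curves, chosen so that the resulting elements $v$ form generating sets of all root subgroups. Represent each $b_k$ by a polynomial over $A$ in the coordinates. Using lemma \ref{chart}(3), let $\theta(h, z_1, \ldots, z_d)$ say the following. The elements $\pi(z_l)$ satisfy the equations of $G$, and for each $v$ there are $w_k \in D$ representing $b_k(\pi(z_1), \ldots, \pi(z_d))$ such that
\[
\up h v = \prod_k \up{p_k}{(w_k)_{j_k}}.
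\]
The second property follows by specializing (\ref{generic}) at $h$. If $\theta$ holds, then the $\pi(z_l)$ are the coordinates of a point $h' \in G(K_s)$. Specializing (\ref{generic}) at $h'$ we get $\up h v = \up{h'} v$ in $G(K_s)$ for all $v$. So $h = h'$ in $G(K_s)$ by theorem \ref{cent}.
\end{proof}

\section{Main results}

\begin{theorem} \label{main}
Suppose that the local isotropic rank of $G$ over $K$ is at least $2$, and let $H \leq G(K)$ be a large subgroup. Then $K$ is e-interpretable in $H$. Moreover, if a subset of $\Gad(K)^k$ is Diophantine over the ring $K$, then its preimage in $H^k$ is Diophantine in the group $H$. If $G$ is adjoint, then $K$ and $G(K)$ are bi-interpretable by Diophantine formulae.
\end{theorem}
\begin{proof}
For each $s_i$ choose generating sets of all root subgroups in the corresponding group $\Lambda(A)$. By theorem \ref{cent} an element of $H$ commuting with all of them is trivial in every $\Gad(K_{s_i})$. So the kernel of $H \to \Gad(K)$ is the centralizer of a finite set. Hence the image of $H$ is e-interpretable in $H$. This image is large, so we may assume that $G$ is adjoint.

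Let $y^i$, $D^i$, $\pi^i$, $\theta^i$ be given by lemmas \ref{chart} and \ref{coord} for $s_i$. The components $y^j_l$ are points of $G(A[\xi])$, so their coordinates are polynomials over $A$. Let $D$ be the set of tuples $(z^1, \ldots, z^r) \in \prod_i D^i$ satisfying the following condition for all $i$, $j$, and $l$: there are $w_1, \ldots, w_d \in D^i$ such that $\theta^i(z^j_l, w_1, \ldots, w_d)$ holds, and $w_1, \ldots, w_d$ are obtained from $z^i$ by the relations of lemma \ref{chart}(3) for the coordinate polynomials of $y^j_l$. This set is Diophantine, and it contains $y(a) = (y^1(a), \ldots, y^r(a))$ for every $a \in K$.

Conversely, let $z \in D$ and $a_i = \pi^i(z^i) \in K_{s_i}$. By construction
\[
z^j_l = y^j_l(a_i) \quad \text{in } G(K_{s_i}) \text{ for all } i, j, l.
\]
In particular, $y^j(a_i) = y^j(a_j)$ over $K_{s_i s_j}$, so $a_i = a_j$ in this ring by lemma \ref{chart}(1). Therefore all $a_i$ come from a unique $a \in K$. Now $z$ and $y(a)$ agree over every $K_{s_i}$, so $z = y(a)$.

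Thus $y \colon K \to D$ is a bijection. The graphs of addition and multiplication are defined by the conjunctions over $i$ of the relations from lemma \ref{chart}(3). This is the required e-interpretation. In the same way the conjunction of all $\theta^i$ defines the graph of the map
\[
H \to D^d, \quad h \mapsto (y(h_1), \ldots, y(h_d)).
\]
This gives the second claim. For $H = G(K)$ this map is one of the two composite isomorphisms required for a bi-interpretation. The other one is the polynomial map $y$.
\end{proof}

In the next proofs we use a simple remark. Suppose that $\pi \colon D \to K$ is a surjection from a Diophantine set and that the relation $\pi(z) = \pi(z')$ is Diophantine. To define an operation it suffices to find a Diophantine relation that implies the required identity and holds for at least one triple of representatives of each point of the graph.

\begin{theorem} \label{bc1}
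Suppose that $G$ has a pinning over $K$ with $\Phi = \mathsf{BC}_1$. Then $K$ is e-interpretable in every subgroup $\mathrm E_G(K) \leq H \leq G(K)$.
\end{theorem}
\begin{proof}
As in theorem \ref{main} we may assume that $G$ is adjoint. We use the notation of lemma \ref{scalar-bc1}. By theorem \ref{cent} the groups $U_\alpha(K)$ and $U_\beta(K) = V_\alpha(K)$ are Diophantine in $H$. For $x \in M$ let $\widetilde x \in U_\beta(K)$ denote a lift, and let $x_1, \ldots, x_m$ generate $M$.

Consider the tuples $z \in U_\beta(K)^m$ with $[z_i, \widetilde x_j] = [\widetilde x_i, z_j]$ for all $i, j$. By non-degeneracy of the bracket there is a unique $\varphi_z \in \End(M)$ sending each $x_i$ to the image of $z_i$, and it satisfies $[\varphi_z x, x'] = [x, \varphi_z x']$. For a fixed tensor $\tau = \sum x_i \otimes x'_i$ the word $W_\tau(z) = \prod_i [z_i, \widetilde x'_i]$ is equal to $t_\alpha([\varphi_z \tau])$. Let $D$ be the set of those tuples that also satisfy $W_\tau(z) = 1$ for $\tau$ in a finite generating set of $N$. Every scalar has the form $\varphi_z$ with $z \in D$. The componentwise product corresponds to the sum of endomorphisms, and the equations $[z_i, z'_j] = [z''_i, \widetilde x_j]$ mean that $\varphi_{z''} = \varphi_{z'} \varphi_z$.

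If the index is not singular, then all $\varphi_z$ are scalars by lemma \ref{scalar-bc1}, and we put $\pi(z) = \varphi_z$. The equality is defined by $W_\tau(z) = W_\tau(z')$ for generators $\tau$ of $M \otimes M$. This finishes the proof in this case.

Now let the index be singular. By (T3) there is exactly one short root $c$ over $\alpha$, and $c - b$ is a root for every $b$ over $\beta$. The structure constants for the long roots over $\alpha$ are $\pm 2$. So modulo $2$ the bracket is a perfect pairing with values in an invertible direct summand $\mathcal L$ of $\g_\alpha / 2\g_\alpha$. In particular, the module $N' = \{\tau \mid [\tau] \in 2\g_\alpha\}$ is finitely generated. Add to the definition of $D$ the condition that $W_\tau(z)$ is a square in $U_\alpha(K)$ for generators $\tau$ of $N'$. It holds for scalars. It implies that the form $[\varphi_z x, x']$ modulo $2$ factors through $\mathcal L$, i.e.\ that $\varphi_z$ is a scalar modulo $2$. The module $\End(M) / K$ is projective, and the class of $\varphi_z$ in it is both divisible by $2$ and killed by $2$. Hence
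\[
\varphi_z \in K + I \End(M), \qquad \text{where } I = 2K \cap \Ann(2).
\]
Note that $2I = I^2 = 0$, so $K + I\End(M)$ is a ring. We construct a retraction of this ring onto $K$.

Choose a section of the surjection $(M \otimes M) / 2(M \otimes M) \to \mathcal L$, and let $\Theta \leq M \otimes M$ be the preimage of its image. The module $\Theta$ is finitely generated. At every prime ideal $[\Theta]$ contains an element that is non-zero in the fiber of $\g_\alpha$: use $\mathcal L$ if the prime contains $2$, and $2[M, M]$ otherwise. So $[\Theta]$ has zero annihilator.

Let $\psi \in I\End(M)$. The map $\tau \mapsto [\psi\tau]$ kills $2(M \otimes M)$ and takes values in $I[M, M] \cong I \otimes_{K/2K} \mathcal L$. So its restriction to $\Theta$ is a linear map $\mathcal L \to I \otimes \mathcal L$, i.e.\ the multiplication by an element of $I$. It follows that for every $\varphi \in K + I\End(M)$ there is a unique $\rho(\varphi) \in K$ with
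\[
[\varphi\tau] = \rho(\varphi) [\tau] \quad \text{for all } \tau \in \Theta.
\]
The map $\rho$ is $K$-linear, $\rho(1) = 1$, and $\rho(I \End(M)) \subseteq I$. Since $I^2 = 0$, it is a ring homomorphism. Put $\pi(z) = \rho(\varphi_z)$. The equality is defined by $W_\tau(z) = W_\tau(z')$ for generators $\tau$ of $\Theta$, and the operations are defined as before.
\end{proof}

\begin{theorem} \label{a1}
Let $G$ be defined over a field $k$ and have the relative root system $\mathsf A_1$. Let $F$ be a purely transcendental extension of $k$ with $|F| > |k| + \aleph_0$, and let $K = k + tF[t]$. Then $K$ is not e-interpretable in $G(K)$.
\end{theorem}
\begin{proof}
The Tits index of $G$ does not change under purely transcendental extensions. In particular, it is the same over $k$, $F$, $F(t)$, and all local rings of $K$. We have $G(K) = G(k) \ltimes \Delta_F$, where $\Delta_F$ is the kernel of the evaluation $G(F[t]) \to G(F)$ at $0$. Let $\mathcal X$ be the projective variety of proper parabolic subgroups of $G$. For $Q \in \mathcal X(F)$ the unipotent radical $U_Q$ is canonically the vector group of its Lie algebra. Put $\Delta_Q = U_Q(F[t]) \cap \Delta_F = \Lie U_Q \otimes_F tF[t]$.

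We claim that $\Delta_F$ is the free product of the groups $\Delta_Q$. By the Margaux--Soul\'e theorem \cite[corollary 3.6]{margaux}, \cite[theorem 3.1]{stavrova}, we have $G(F[t]) = G(F)\, \mathrm E_G(F[t])$. So the $\Delta_Q$ generate $\Delta_F$. Let $O = F[[1/t]]$ and consider the reduction map
\[
\mathcal X\bigl( F((1/t)) \bigr) = \mathcal X(O) \to \mathcal X(F).
\]
The parabolic subgroups opposite to $Q$ form an open subvariety $\Omega_Q \cong U_Q$ containing all $F$-points except $Q$. A point with reduction different from $Q$ lies in $\Omega_Q(O)$. A non-trivial element of $\Delta_Q$ moves it out of $\Omega_Q(O)$, i.e.\ to a point with the reduction $Q$. The claim follows by the ping-pong lemma.

Suppose that $K$ is e-interpretable in $G(K)$. The parameters and a representative of $t$ lie in $G(K_0)$, where $K_0 = k + tF_0[t]$ for a subfield $F_0 \subseteq F$ finitely generated and purely transcendental over $k$. Choose an $F_0$-linear projection $F \to F_0$. For $Q \in \mathcal X(F_0)$ the space $\Lie U_Q$ is defined over $F_0$, so this projection induces a map $\Delta_Q \to \Delta_Q \cap G(F_0[t])$. Send all other $\Delta_Q$ to $1$. The resulting homomorphism $\Delta_F \to \Delta_{F_0}$ is $G(k)$-equivariant. It is the identity on $\Delta_{F_0}$, since this group is also generated by its unipotent subgroups $\Delta_Q \cap G(F_0[t])$. So we get a retraction $G(K) \to G(K_0)$.

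This retraction fixes the parameters, hence it preserves all Diophantine sets of the interpretation. So it induces a ring endomorphism $\sigma$ of $K$ with $\sigma(t) = t$ and $|\sigma(K)| \leq |k| + \aleph_0$. Then $\sigma(ct) = 0$ for some non-zero $c \in F$. But this gives $t^2 = \sigma(ct)\, \sigma(c^{-1} t) = 0$, a contradiction.
\end{proof}

\begin{theorem} \label{krull}
Let $K$ be a Krull domain, e.g.\ a Noetherian normal domain, with the fraction field $F$. Suppose that $G_F$ is isotropic and its relative root system is not $\mathsf A_1$. Then $K$ is e-interpretable in $G(K)$.
\end{theorem}
\begin{proof}
After a rescaling of $\xi$ every curve over $F$ lies in $G(K[\xi])$. So the root subgroups of $G_F$ have generating sets in $G(K)$. As before, we may replace $G(K)$ by its image $H \leq \Gad(K)$.

There are a Diophantine set $D \subseteq H^m$, a map $\pi \colon D \to F$, and a polynomial section $y \colon K \to D$ of $\pi$ with the following properties. The relation $\pi(z) = \pi(z')$ is Diophantine. There are Diophantine relations for addition and multiplication that imply the corresponding identities and hold for the tuples $y(a)$. Finally, some word in $z$ and the parameters is equal to $t_\alpha(\pi(z) x)$ for a fixed $x \neq 0$.

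Indeed, in rank at least $2$ this is lemma \ref{chart}, applied to any $A$ and $s \neq 0$ such that the pinning is defined over $A_s$. For $\mathsf{BC}_1$ use the formulae from the proof of theorem \ref{bc1} over the field $F$, where $I = 0$. Rescale all vectors and tensors so that the parameters lie in $H$, and let $y$ consist of curves with the images $\xi x_i$ lying in $G(K[\xi])$. The condition about squares is omitted if $2 \neq 0$ and reads $W_\tau(z) = 1$ if $2 = 0$.

A linear function on $U_\alpha$ extends to a regular function on $\Gad_F$, and a non-zero multiple of this extension is defined over $K$. Hence $c\, \pi(D) \subseteq K$ for some non-zero $c \in K$. Choose $n \geq 1$ larger than $v(c)$ for all essential valuations $v$ of $K$. Let $D'$ be the set of those $z \in D$ for which there is a chain $z = z_1, z_2, \ldots, z_n$ in $D$ such that each triple $(z_i, z, z_{i+1})$ satisfies the relation for multiplication. The set $D'$ is Diophantine and contains $y(K)$. If $z \in D'$, then $c\, \pi(z)^n \in K$, so $v(\pi(z)) > -1$ for all $v$ and $\pi(z) \in K$. Thus $\pi \colon D' \to K$ is an e-interpretation.
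\end{proof}

\begin{theorem} \label{problem}
Let $K$ be a computable ring, and let $G$ satisfy the assumptions of theorem \ref{main}, \ref{bc1}, or \ref{krull}. Enumerate $G(K)$ by means of a closed embedding into an affine space. Then the Diophantine problems of $K$ and $G(K)$ are algorithmically reducible to each other.
\end{theorem}
\begin{proof}
The two structures are e-interpretable in each other, so it remains to translate the coefficients of equations effectively. An element of $G(K)$ is given by its coordinates. In each of our interpretations a representative of $a \in K$ is obtained by evaluating finitely many fixed elements of $G(K[\xi])$ at $a$.
\end{proof}

\end{document}
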